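\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\lv}{\underline v}
\newcommand{\hv}{\overline v}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1. #2.}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{The Coase Conjecture under Arbitrary Buyer Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller without commitment posts prices to a buyer who privately learns her value, possibly in response to those prices. Suppose values are bounded away from cost and their lower tail is not too thin. If the buyer starts out informed with any positive probability, the Coase conjecture holds \emph{uniformly over all learning processes and all equilibria}. If learning is instead exogenous and monotone, and rejection is never read as good news, a similar tail condition again yields almost immediate trade. The price is then the discounted average of the lowest posterior mean the buyer can hold at each date. Finally, with no restrictions at all, we find the exact set of equilibrium payoffs for every prior and every discount factor.
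\end{abstract}

\section{Introduction}

We study a seller who offers one good to one buyer and may revise his price after every rejection. The buyer may be unsure what the good is worth to her, and may find out while the offers keep coming. When she knows her value, and it is bounded away from cost, theory makes a sharp prediction: as offers become frequent, the good sells at once for the lowest possible value. This is the conjecture of Coase (1972). We ask whether it survives when the buyer's learning is left unrestricted.

Think of a firm negotiating for a specialized machine. It may run trials, hear from its customers, or hire an appraiser after seeing a high quote. Each source gives it a reason to wait even when it expects the machine to be valuable, so a rejection need not indicate a low value. The classical proofs rest on exactly this inference, the \emph{skimming property}, together with backward induction from a period in which the market clears. Under general learning neither is available.

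Li, Libgober and Mu (2022), henceforth LLM, observe that this problem has no Bayesian benchmark. They show that some learning processes sustain constant prices, unending delay and many profit levels, and they restore a sharp prediction by letting an adversary choose the buyer's information period by period. We keep the Bayesian model and supply the missing benchmark.

\subsection{Our Approach}

Solving the game for each learning process is out of reach, so we work with facts that hold in all of them. The seller can always secure a minimal profit by clearing the market. The buyer can always ignore her future signals. Finally, define a buyer's \emph{effective price} as her expected value minus her continuation payoff. It equals the posted price for those who accept and is no higher for those who reject. Rejection therefore always selects low effective prices, even when it does not select low values. This observation replaces the skimming property.

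\subsection{Our Results}

Let $\delta$ be the discount factor and $\lv$ the lowest value.

\begin{enumerate}
\item \textbf{The Coase conjecture under arbitrary learning.} Suppose $\lv>0$ and the buyer's first signal can put her expected value near $\lv$, with probability that is not extremely small. Then profit is $\lv+O(1-\delta)$ and delay costs $O(1-\delta)$, with one constant for all later learning and all equilibria (Theorem \ref{thm:coase}).

\item \textbf{The Coasian price when information arrives over time.} Suppose $\lv>0$, learning is exogenous and monotone, and rejection is never read as good news. Let $a_t$ be the lowest posterior mean possible in period $t$. Under a tail condition, trade is almost immediate at the price $(1-\delta)\sum_t\delta^{t-1}a_t$ (Theorem \ref{thm:price}). This covers conclusive Poisson news and Brownian signals about a binary value.

\item \textbf{All equilibrium payoffs.} For every prior and every $\delta$, the payoffs that arise across learning processes form a triangle. We give a formula for the lowest profit (Theorem \ref{thm:triangle}).
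\end{enumerate}

\subsection{Our Message}

The third result confirms LLM's suspicion that almost anything can happen: as $\delta\to1$, the only limits on payoffs are feasibility, the buyer's participation, and a profit of $\lv$. The first shows that this multiplicity is fragile. Under standard conditions on the prior, any positive chance that the buyer already knows her value shrinks the limiting triangle to the Coasian point. The second identifies a rent that the seller keeps when the buyer's information takes time to arrive.

\subsection{Relevant Literature}

Fudenberg, Levine and Tirole (1985) and Gul, Sonnenschein and Wilson (1986) prove the Coase conjecture for all equilibria when values are known, $\lv>0$, and a Lipschitz condition holds at $\lv$. Their setting is a special case of Theorem \ref{thm:coase}. Work on changing information has studied particular processes. Lomys (2018) and Laiho and Salmi (2020) are examples. Duraj (2020) lets the buyer acquire and disclose evidence, Daley and Green (2020) study public news, and Ortner (2017, 2023) studies changing costs. We know of no earlier Coase theorem covering all equilibria and a general class of private learning processes.

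We use several ideas from others. Liu, Mierendorff, Shi and Zhong (2019) replace the seller's sequential rationality by a floor on his continuation profit. Lemma \ref{lem:floor} extends the classical floor, using a surplus accounting found in Whitmeyer (2026). With known binary values for many goods, Whitmeyer also obtains an $O(1-\delta)$ bound by a recursion over beliefs, and our inequality \eqref{D2} is a recursion of that kind. What we add is the argument from effective prices, its use without an atom at the bottom, and the treatment of a moving floor.

Theorem \ref{thm:triangle} is a dynamic counterpart of the payoff triangles of Bergemann, Brooks and Morris (2015), Roesler and Szentes (2017) and Kartik and Zhong (2023). Libgober and Mu (2021) find the worst case for a seller with commitment. Our worst equilibrium develops a construction in LLM's Appendix B.1, which is carried out there for uniform values, and it serves as a punishment in the manner of Abreu (1988).

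\section{Model}

\subsection{Environment}

A seller (he) with zero cost faces a buyer (she) in periods $t=1,2,\dots$. Her value $v$ is drawn once from a distribution $F$ with mean $\mu$, possibly with atoms. The support of $F$ has minimum $\lv\ge0$ and maximum $\hv$, and we choose units so that $\hv\le1$. Trade in period $t$ at price $p$ yields $\delta^{t-1}p$ to the seller and $\delta^{t-1}(v-p)$ to the buyer, where $\delta\in(0,1)$. The \emph{gap case} is $\lv>0$.

\subsection{Actions and Histories}

In each period the seller posts a price $p_t\ge0$. The buyer then privately observes a signal, and accepts or rejects. A \emph{learning process} is a sequence of Markov kernels, on standard Borel spaces, giving the law of each signal as a function of $v$, earlier signals, and all prices up to the current one. The process is commonly known. This allows the seller to be unsure how the buyer learns, since her first signal may tell her which of several processes applies.

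The buyer updates recursively by Bayes' rule, treating prices as parameters that say nothing about $v$. We write $X_t$ for her posterior mean after the period-$t$ signal. A \emph{seller history} $h$ in period $t$ is a list of $t-1$ rejected prices, and $\emptyset$ is the initial history.

\subsection{Equilibrium Assumptions}

Strategies are measurable behavior strategies. At each of his histories, the seller has a belief about the buyer's past signals. Given those signals, his belief about $v$ is hers.

\begin{definition}
An \textbf{equilibrium} consists of strategies and beliefs such that each player's strategy is optimal at each of that player's histories. From any seller history and after any price, the next belief follows from Bayes' rule whenever rejection has positive probability.
\end{definition}

We assume neither stationarity nor deterministic prices. Let $V(h)$ be the seller's continuation profit at $h$, in current units and conditional on reaching $h$.

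\begin{definition}
An equilibrium is \textbf{$\eta$-Coasian at price $P$} if the seller's payoff is at least $P-\eta$ and the buyer's payoff is at least $\mu-P-\eta$.
\end{definition}

Payoffs sum to at most $\mu$. So each payoff is then within $\eta$ of its level under immediate trade at $P$, and delay destroys at most $2\eta$ of surplus.

\section{Solution of the Main Model}

\subsection{Arbitrary Learning}

A \emph{tail bound} is a nondecreasing function $G:(0,1]\to(0,1]$ with
\[
\int_0^1\log\frac1{G(x)}\,dx<\infty .
\]
Every power of $x$ with nonnegative exponent qualifies, as does $\exp(-x^{-\beta})$ for $0<\beta<1$. Call $F$ \emph{regular at the bottom} if $x\mapsto F(\lv+x)$ is a tail bound. This is weaker than the usual Lipschitz condition.

\begin{theorem}\label{thm:coase}
Let $\lv>0$ and let $G$ be a tail bound. There is a constant $K$, depending only on $\lv$ and $G$, with the following property. Take any learning process such that, whatever the first price,
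\[
\Prob(X_1\le\lv+x)\ge G(x)\qquad\text{for all }x\in(0,1].
\]
Then for every $\delta$, every equilibrium is $K(1-\delta)$-Coasian at price $\lv$.
\end{theorem}

Later signals are unrestricted, including those of buyers who start out pessimistic. So are the seller's beliefs after unexpected rejections. Taking $G(x)=\rho F(\lv+x)$ gives the following.

\begin{corollary}
Let $\lv>0$ and let $F$ be regular at the bottom. Suppose that with probability $\rho>0$, independently of $v$, the first signal reveals $v$. Then every equilibrium is $K(1-\delta)$-Coasian at price $\lv$, where $K$ depends only on $F$ and $\rho$.
\end{corollary}

\subsubsection{Illustrating Theorem \ref{thm:coase} with a Constant Price}

In LLM's Proposition 3, the seller charges $\mu$ forever and an uninformed buyer accepts at a constant rate. A price cut would release information that hurts him. Now add a small chance that the buyer is informed. Informed buyers with $v<\mu$ never accept, so after enough rejections the seller is nearly sure that he faces one. His continuation profit approaches zero, whereas clearing the market would earn $\lv$. The price must come down.

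\subsubsection{Additional Challenges in the Proof}

The theorem must also rule out slow or random descents, with buyers whose posteriors move in the meantime. The proof has three parts.

First, the average effective price of the remaining buyers, net of the seller's floor and discounted, is a supermartingale. This quantity bounds the premium the seller can still collect. He delays only if that premium covers the cost, so the expected discounted time it takes for half of the remaining buyers to purchase is at most proportional to the premium in any earlier price, plus one period.

Second, consider a fictitious buyer who knows that her value is $\lv+x$. Until she would accept, no real buyer whose posterior mean stays below $\lv+x$ accepts. A maximal inequality shows that such buyers are not too rare, which limits how many times the market can halve before then.

Third, the fictitious buyer with value $\lv+2x$ pays more than the one with value $\lv+x$ only to the extent that she saves time. Thus delay is bounded by premia, and premia are bounded by delay. The tail condition makes this loop a contraction for small $x$. A cruder recursion handles larger $x$.

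\subsection{Information That Arrives over Time}

The constant in Theorem \ref{thm:coase} depends on the first signal. If information arrives in real time and offers become frequent, that signal becomes uninformative, and the worst news may take a long time to arrive. We now treat this case.

\begin{definition}
Learning is \textbf{monotone} if the law of $X_1$ does not depend on the price and, at every buyer history, the law of $X_{t+1}$ depends only on $(t,X_t)$ and is nondecreasing in $X_t$ in first-order stochastic dominance. An equilibrium is \textbf{skeptical} if, after a probability-zero rejection in period $t$, the seller's belief about $X_t$ is first-order dominated by his belief just before the rejection.
\end{definition}

Leaving beliefs unchanged is skeptical. Under monotone learning, rejections with positive probability lower beliefs automatically. Let $a_t$ be the infimum of the set of values that $X_t$ can take. Since $X$ is a martingale, $a_t$ is nonincreasing. Define
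\[
P^*=(1-\delta)\sum_{t\ge1}\delta^{t-1}a_t .
\]

\begin{theorem}\label{thm:price}
Let $\lv>0$, let learning be monotone, and fix $t_0\ge1$. Suppose that either
\begin{enumerate}
\item[(a)] for some $\kappa>0$ and $\zeta\ge0$, $\Prob(X_t\le a_t+x)\ge\kappa x^\zeta$ for all $t\ge t_0$ and $x\in(0,1]$; or
\item[(b)] for some tail bound $G$, $\Prob(X_{t_0}\le\lv+x)\ge G(x)$ for all $x\in(0,1]$.
\end{enumerate}
Then every skeptical equilibrium is $\eta$-Coasian at price $P^*$, where
\[
\eta=1-\delta^{t_0-1}+K(1-\delta)^\gamma .
\]
The constants $K,\gamma>0$ depend only on $\lv$ and on $(\kappa,\zeta)$ or $G$.
\end{theorem}

The seller earns what he would by renting out the good each period at the highest rate that every buyer would pay.

\subsubsection{Illustrating the Results with Poisson and Brownian Signals}

Let offers occur at times $\Delta,2\Delta,\dots$, let $\delta=e^{-r\Delta}$, and hold the arrival of information fixed in real time.

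\begin{corollary}\label{cor:examples}
Let $\lv>0$. As $\Delta\to0$, payoffs converge to $(P,\mu-P)$, uniformly over the stated equilibria, in each of the following cases.
\begin{enumerate}
\item[(i)] There are two values, and $\hv$ has probability $\phi\in(0,1)$. News arrives at Poisson rate $\lambda$ only if $v=\hv$. In skeptical equilibria,
\[
P=\lv+(\hv-\lv)\int_0^\infty re^{-rs}\,\frac{\phi e^{-\lambda s}}{\phi e^{-\lambda s}+1-\phi}\,ds .
\]
\item[(ii)] There are two values. Either Poisson news arrives only if $v=\lv$, or the buyer observes a Brownian motion with drift $v$. In skeptical equilibria, $P=\lv$.
\item[(iii)] $F$ is regular at the bottom. The buyer learns $v$ at an independent exponential time and nothing earlier. In all equilibria, $P=\lv$.
\end{enumerate}
\end{corollary}

The direction of news therefore matters. With $\phi=1/2$ and $\lambda=r$, good news leaves the seller $\lv+(1-\log2)(\hv-\lv)$, or about $61\%$ of the surplus above $\lv$. Bad news leaves him none of it, however slowly it arrives.

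\section{Beyond the Coase Conjecture: All Equilibrium Payoffs}

We now drop every restriction, allow $\lv=0$, and fix $\delta$. Let $m(q)=\frac1q\int_0^qF^{-1}(\omega)\,d\omega$ be the mean of the lowest fraction $q$ of values. For $q\in(0,1]$, define
\begin{equation}\label{w}
w(q)=(1-\delta)\sup_{q=q_0\ge q_1\ge q_2\ge\cdots>0}\ \sum_{t\ge1}\delta^{t-1}\,m(q_t)\Big(1-\frac{q_t}{q_{t-1}}\Big).
\end{equation}

\begin{theorem}\label{thm:triangle}
For every $F$ and $\delta$, some equilibrium under some learning process gives the seller $\pi$ and the buyer $u$ if and only if
\[
\pi\ge w(1),\qquad u\ge0,\qquad \pi+u\le\mu .
\]
Moreover, $w(1)\to\lv$ as $\delta\to1$.
\end{theorem}

So $w(1)$ is the exact profit guarantee of a seller without commitment. It is attained with immediate trade, in the outcome that is best for the buyer. A higher price would lead her to learn whether her value is below a threshold, and after a rejection the seller would be held to his guarantee against the buyers who remain.

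The rate in Theorem \ref{thm:coase} cannot be improved in general, since $w(1)\ge\delta\lv+(1-\delta)\sup_q m(q)(1-q)$ and this supremum may exceed $\lv$.

\subsection{Illustrating Theorem \ref{thm:triangle} with Uniform Values}

Rescale units so that $v\sim U[0,2]$, as in LLM. Then $m(q)=q$ and $w(q)=q\,w(1)$. Separating the first term of \eqref{w} gives
\[
w(1)=\max_{z\in[0,1]}\frac{(1-\delta)z(1-z)}{1-\delta z}=\frac{1-\delta}{(1+\sqrt{1-\delta})^2}.
\]
Profit in LLM's stationary sequentially worst-case equilibrium is $\sqrt{1-\delta}/(2+2\sqrt{1-\delta})$, which is of larger order. At $\delta=0.99$ the guarantee is $0.008$ and their profit is $0.045$.\footnote{LLM's Example 2 guesses an equilibrium of a form related to ours and reports different coefficients. We do not use that calculation.}

\section{Conclusion}

\subsection{Discussion of the No-Gap Case}

Theorem \ref{thm:triangle} covers $\lv=0$. Theorems \ref{thm:coase} and \ref{thm:price} cannot, because Ausubel and Deneckere (1989) obtain a folk theorem in that case even when values are known.

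\subsection{Discussion of Model Assumptions}\label{sec:assumptions}

\emph{Existence.} Theorems \ref{thm:coase} and \ref{thm:price} constrain equilibria. With a continuum of prices, we do not prove that one exists for every learning process. However, we prove both theorems also for prices confined to a \emph{fine grid}: a finite subset of $[0,1]$ containing $0$ and $1$, with gaps of at most $(1-\delta)^2$.

\begin{proposition}\label{prop:exist}
With a finite price grid and finitely many signals in each period, an equilibrium exists. If learning is monotone, a skeptical equilibrium exists.
\end{proposition}

\emph{Beliefs.} Theorem \ref{thm:price} needs some restriction on beliefs. In Corollary \ref{cor:examples}(i), suppose the seller would take a rejection of the first price $a_1$ as proof that good news has arrived, and would charge $\hv$ forever. Then every buyer is willing to accept $a_1$, which is close to $\mu$.

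\subsection{Final Remarks}

Learning removes the structure on which the classical analysis depends, but Coase's conclusion needs little of that structure. It is enough that the seller can never dismiss the possibility of a buyer near the bottom. We leave open the outcome for a given exogenous process that is neither monotone nor covered by Theorem \ref{thm:coase} or Corollary \ref{cor:examples}(iii).

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Abreu, D. (1988). On the theory of infinitely repeated games with discounting. \emph{Econometrica} 56.

Ausubel, L. and R. Deneckere (1989). Reputation in bargaining and durable goods monopoly. \emph{Econometrica} 57.

Bergemann, D., B. Brooks and S. Morris (2015). The limits of price discrimination. \emph{American Economic Review} 105.

Chow, Y., H. Robbins and D. Siegmund (1971). \emph{Great Expectations: The Theory of Optimal Stopping}. Houghton Mifflin.

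Coase, R. (1972). Durability and monopoly. \emph{Journal of Law and Economics} 15.

Daley, B. and B. Green (2020). Bargaining and news. \emph{American Economic Review} 110.

Duraj, J. (2020). Bargaining with endogenous learning. Working paper.

Fudenberg, D. and D. Levine (1983). Subgame-perfect equilibria of finite- and infinite-horizon games. \emph{Journal of Economic Theory} 31.

Fudenberg, D., D. Levine and J. Tirole (1985). Infinite-horizon models of bargaining with one-sided incomplete information. In A. Roth (ed.), \emph{Game-Theoretic Models of Bargaining}.

Gul, F., H. Sonnenschein and R. Wilson (1986). Foundations of dynamic monopoly and the Coase conjecture. \emph{Journal of Economic Theory} 39.

Kartik, N. and W. Zhong (2023). Lemonade from lemons: Information design and adverse selection. arXiv:2305.02994.

Laiho, T. and J. Salmi (2020). Coasian dynamics and endogenous learning. Working paper.

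Li, Z., J. Libgober and X. Mu (2022). Sequentially optimal pricing under informational robustness. arXiv:2202.04616.

Libgober, J. and X. Mu (2021). Informational robustness in intertemporal pricing. \emph{Review of Economic Studies} 88.

Liu, Q., K. Mierendorff, X. Shi and W. Zhong (2019). Auctions with limited commitment. \emph{American Economic Review} 109.

Lomys, N. (2018). Learning while bargaining: Experimentation and Coasean dynamics. Working paper.

Ortner, J. (2017). Durable goods monopoly with stochastic costs. \emph{Theoretical Economics} 12.

Ortner, J. (2023). Bargaining with evolving private information. \emph{Theoretical Economics} 18.

Roesler, A.-K. and B. Szentes (2017). Buyer-optimal learning and monopoly pricing. \emph{American Economic Review} 107.

Whitmeyer, M. (2026). More goods means more commitment. arXiv:2610.18581.
\par}

\appendix
\section{Proofs}

Write $\eps=1-\delta$. Suppose that a price $p$ posted at $h$ is rejected with positive probability, and let $\mu'$ be the expected value conditional on rejection. On average, those who reject must expect at least $\mu'-p$. They can expect at most $\delta(\mu'-V(h,p))$, where $(h,p)$ is the next seller history, because continuation surplus is at most $\mu'$. Hence
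\begin{equation}\label{account}
p\ge\eps\mu'+\delta V(h,p).
\end{equation}

\subsection{The Profit Floor and the Main Estimate}

In this subsection and the next, $\lv>0$ and prices range over $\mathbb R_+$ or a fine grid. For Theorem \ref{thm:coase} and Corollary \ref{cor:examples}(iii), set $a_t\equiv\lv$. In every case $a_t$ is nonincreasing, and $X_t\ge a_t\ge\lv$ at every buyer history.

Let $\alpha=\lv/2$. We may assume $\eps\le\alpha$, since otherwise both theorems hold by enlarging $K$. Define
\[
\ell_t=a_t-\eps\in[\alpha,1],\qquad P_t=\eps\sum_{k\ge t}\delta^{k-t}\ell_k ,
\]
so that $P_1=P^*-\eps$.

\begin{lemma}\label{lem:floor}
In any equilibrium, $V(h)\ge P_t$ at every period-$t$ seller history $h$.
\end{lemma}

\begin{proof}
Let $V_t\in[0,1]$ be the infimum of $V$ over period-$t$ histories. By \eqref{account}, any price below $\eps a_t+\delta V_{t+1}$ is accepted with probability one. Some such price lies within $\eps^2$ of this number. So $V_t\ge\eps\ell_t+\delta V_{t+1}$, and we iterate.
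\end{proof}

Fix an equilibrium and a period-$t$ history $h$. Consider the random path of prices that the seller posts from $h$ if all are rejected. For $\xi\ge a_t$, define
\begin{align}
C(h,\xi)&=\xi-P_t-\sup_\sigma\E\big[\delta^{\sigma-t}(\xi-p_\sigma)\big]\notag\\
&=\inf_\sigma\E\Big[\sum_{k=t}^{\sigma-1}\eps\delta^{k-t}(\xi-\ell_k)+\delta^{\sigma-t}(p_\sigma-P_\sigma)\Big].\label{C}
\end{align}
Here $\sigma\ge t$ ranges over stopping times of the price path. We allow $\sigma=\infty$, in which case terms multiplied by $\delta^{\sigma-t}$ are zero. Thus $C$ is the effective price, net of the floor, of a fictitious buyer with known value $\xi$. It is concave, nondecreasing and $1$-Lipschitz in $\xi$, and $C(h,\xi)\le\xi-P_t$.

Waiting until period $s>t$ gives
\begin{equation}\label{wait}
C(h,\xi)\le(1-\delta^{s-t})(\xi-\ell_{s-1})+\delta^{s-t}\sup_{h'}C(h',\xi),
\end{equation}
where $h'$ ranges over period-$s$ histories. For $s=\infty$, use $\lim_k\ell_k$ and drop the last term.

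By ignoring her signals, the real buyer obtains $\mu-P_1-C(\emptyset,\mu)\ge\mu-P_1-C(\emptyset,1)$. Together with Lemma \ref{lem:floor}, this shows:
\begin{equation}\label{enough}
\text{the equilibrium is $\eta$-Coasian at $P^*$ whenever }\eta\ge\max\{\eps,C(\emptyset,1)\}.
\end{equation}

Given a tail bound $G$, let $g(x)=xG(x/2)/4$ and $N(x)=1+\log_2(1/g(x))$. The function $N$ is nonincreasing and integrable on $(0,1]$.

\begin{lemma}\label{lem:main}
There is a constant $A_0$, depending only on $\alpha$ and $G$, with the following property. Suppose that at a period-$t$ history $h$, whatever price he posts, the seller assigns probability at least $G(x)$ to $X_t\le a_t+x$, for all $x\in(0,1]$. Then $C(h,a_t)\ge0$, and for $x\in[0,1]$,
\[
C(h,a_t+x)\le C(h,a_t)+A_0\big(C(h,a_t)+\eps\big)\int_0^xN(y)\,dy .
\]
\end{lemma}

\begin{proof}\

\step{1}{Notation and preliminaries} Relabel period $t$ as period $0$. Draw $v$ and the earlier signals from the seller's belief at $h$. His strategy depends only on past prices, so we may draw the whole path $p_0,p_1,\dots$ at the outset, independently of them. Generate signals in every period, even after a purchase.

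Let $\cF_n$ be generated by $p_0,\dots,p_n$. ``Stopping time'' refers to this filtration. Let $\cG_n$ be the buyer's information in period $n$, including her randomization, and let $\tau$ be her purchase date. Given $\cF_n$, later prices are independent of $(v,\cG_n)$. So $X$ remains a martingale conditional on the whole price path. Put
\[
M_n=\Prob(\tau\ge n\mid\text{prices}),\qquad d_n=\eps\delta^n,\qquad e_n=\delta^n(p_n-P_n),\qquad e_\infty=0 .
\]
Note that $M_{n+1}$ is $\cF_n$-measurable. Also $e_\tau$ is bounded, since no price above $1$ is accepted.

We have $\delta^\tau=\sum_{k\ge\tau}d_k$ and $\delta^\tau P_\tau=\sum_{k\ge\tau}d_k\ell_k$. Hence on $\{\tau\ge n\}$ the buyer's continuation payoff, discounted to period $0$, is $\delta^n(X_n-P_n)-\Lambda_n$, where
\[
\Lambda_n=\E\Big[\sum_{k=n}^{\tau-1}d_k(X_k-\ell_k)+e_\tau\ \Big|\ \cG_n\Big].
\]
The same identity holds for any other purchase rule, so her strategy minimizes $\Lambda_n$. Each flow $X_k-\ell_k$ lies in $[0,1]$. Let $Z_n=\E[\Lambda_n\mid\cF_n,\tau\ge n]$, with $Z_n=0$ if $M_n=0$ or $n=\infty$.

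Almost every price the seller uses is optimal, so Lemma \ref{lem:floor} also holds conditional on $\cF_n$. On $\{\tau\ge n\}$ we have $\delta^\tau p_\tau-\delta^nP_n=e_\tau-\sum_{k=n}^{\tau-1}d_k\ell_k$. This gives the first inequality below, and nonnegativity of the buyer's flows gives the second:
\begin{equation}\label{F}
\alpha\,\E\Big[\sum_{k\ge n}d_kM_{k+1}\,\Big|\,\cF_n\Big]\le\E\Big[\sum_{k\ge n}(M_k-M_{k+1})e_k\,\Big|\,\cF_n\Big]\le M_nZ_n .
\end{equation}
In particular, $Z_n\ge0$.

\step{2}{Rejection selects low effective prices} The buyer can accept now, so $\Lambda_n\le e_n$, with equality if she does. Hence $0\le Z_n\le e_n$ whenever $M_n>0$. Removing those who accept removes the largest values of $\Lambda_n$. So when $M_{n+1}>0$,
\[
Z_n\ge\E[\Lambda_n\mid\cF_n,\tau>n]\ge\E[\Lambda_{n+1}\mid\cF_n,\tau>n]=\E[Z_{n+1}\mid\cF_n].
\]
The equality uses the independence of $p_{n+1}$ and $\{\tau>n\}$ given $\cF_n$. When $M_{n+1}=0$, we have $Z_{n+1}=0\le Z_n$. Thus $Z$ is a nonnegative supermartingale.

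\step{3}{Two bounds on delay} Let $\sigma\le\sigma'$ be stopping times and let $g\in(0,1]$. Suppose that $M_{n+1}\ge g$ for all $n<\sigma'$, and that $e_{\sigma'}$ is bounded. By Step 2, $e_\sigma\ge Z_\sigma\ge0$ and $e_{\sigma'}\ge0$. We claim that
\begin{align}
\E[\delta^\sigma-\delta^{\sigma'}]&\le\big(1+\log_2(1/g)\big)\big(\eps+\tfrac2\alpha\E e_\sigma\big),\label{D1}\\
\E[\delta^\sigma-\delta^{\sigma'}]&\le B(g)\,\big(\eps+\E e_{\sigma'}\big),\label{D2}
\end{align}
where $B(g)$ depends only on $g$ and $\alpha$.

For $q\ge g$, define the stopping time $\nu_q=\sigma'\wedge\min\{n\ge\sigma:M_{n+1}<q\}$ and let $T(q)=\E[\delta^{\nu_q}-\delta^{\sigma'}]$. The function $T$ is nondecreasing, $T(g)=0$, and $T(q)=\E[\delta^\sigma-\delta^{\sigma'}]$ for $q>1$.

Take $g\le q'<q$ and let $I=\{\nu_q<\nu_{q'}\}$. For $\nu_q\le k<\nu_{q'}$ we have $q'\le M_{k+1}<q$. The difference $T(q)-T(q')$ is the expected sum of $d_k$ over these $k$, and the first term is at most $\eps$. Applying \eqref{F} at $\nu_q+1$ on $I$ gives
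\begin{equation}\label{T}
T(q)-T(q')\le\eps+\frac{Y}{\alpha q'},\qquad Y=\E\Big[\mathbf 1_I\sum_{k>\nu_q}(M_k-M_{k+1})e_k\Big].
\end{equation}

By \eqref{F} and optional stopping, $Y\le q\,\E Z_{\nu_q+1}\le q\,\E Z_\sigma\le q\,\E e_\sigma$. With $q=2q'$, \eqref{T} gives $T(q)-T(q')\le\eps+\frac2\alpha\E e_\sigma$. Doubling from $g$ until we exceed $1$ proves \eqref{D1}.

For \eqref{D2}, let $\bar e=\E e_{\sigma'}$. For $n\le\sigma'$ put $S_n=\E[\delta^n-\delta^{\sigma'}+e_{\sigma'}\mid\cF_n]\ge0$, with $S_\infty=0$. Then $\E S_{\nu_z}=T(z)+\bar e$ for all $z\ge g$. The buyer can wait until $\sigma'$, so $\Lambda_n\le S_n$. It follows that $Z_n\le S_n$, and that $e_n\le S_n$ whenever $M_n>M_{n+1}$.

Split the sum in $Y$ at $\nu_{q'}$. If $\nu_q<k<\nu_{q'}$, then $(M_{k+1},M_k]\subset(q',q)$, and $\nu_z=k$ for every $z$ in that interval. These terms therefore sum to at most $\int_{q'}^qS_{\nu_z}\,dz$. By \eqref{F}, the terms with $k\ge\nu_{q'}$ contribute at most $q\,\E S_{\nu_{q'}}$ to $Y$. Hence
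\[
Y\le(q-q')\big(T(q)+\bar e\big)+q\big(T(q')+\bar e\big).
\]
With $q=(1+\alpha/2)q'$, \eqref{T} gives $T(q)-T(q')\le\eps+\frac12(T(q)+\bar e)+\frac2\alpha(T(q')+\bar e)$, and so
\[
T(q)+\bar e+\eps\le(3+4/\alpha)\big(T(q')+\bar e+\eps\big).
\]
Iterating from $g$ until we exceed $1$ proves \eqref{D2}.

\step{4}{Fictitious buyers} Fix $x\in(0,1]$ and let $\xi=a_0+x\le2$. Let $\sigma_x$ be the first $n$ at which the reward $\delta^n(\xi-p_n)$ equals its Snell envelope. This time is optimal.\footnote{Capping prices at $3$ changes neither the envelope nor $\sigma_x$. Rewards are then bounded and converge to $0$, the reward from never stopping. In this case the first time the reward meets the envelope is optimal from every earlier date; see Chow, Robbins and Siegmund (1971).} In particular $e_{\sigma_x}$ is bounded, and for $n<\sigma_x$,
\[
\delta^n(\xi-p_n)<\E\big[\delta^{\sigma_x}(\xi-p_{\sigma_x})\mid\cF_n\big].
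\]
The inequality is preserved when $\xi$ is lowered with $\sigma_x$ held fixed. Therefore $\sigma_y\ge\sigma_x$ for $y<x$, and a real buyer with $X_n\le\xi$ rejects at every $n<\sigma_x$.

Condition on the price path. With probability at least $G(x/2)$, we have $X_0\le\xi-x/2$. By the maximal inequality for nonnegative martingales, $X$ then stays weakly below $\xi$ forever with probability at least $1-X_0/\xi\ge x/4$. Hence
\[
M_{n+1}\ge g(x)\qquad\text{for all }n<\sigma_x .
\]

\step{5}{Closing the loop} Write $C(x)=C(h,a_0+x)$, $D(x)=\E[1-\delta^{\sigma_x}]$ and $R(x)=C(x)-xD(x)$. Then $R(x)$ is the objective in \eqref{C} at $\xi=a_0$ and $\sigma=\sigma_x$. Since $a_0\ge\ell_k$ for all $k\ge0$,
\[
0\le\E e_{\sigma_x}\le R(x)\le C(0)+x .
\]
Letting $x\to0$ gives $C(0)\ge0$. For $y<x$, optimality of $\sigma_x$ and \eqref{D1} give, respectively,
\begin{equation}\label{loop}
R(x)-R(y)\le x\big(D(y)-D(x)\big),\qquad D(y)-D(x)\le\tfrac2\alpha N(y)\big(R(x)+\eps\big).
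\end{equation}
Let $x_j=2^{-j}$ and $\beta_j=\frac2\alpha x_jN(x_{j+1})$. Then $\sum_j\beta_j\le\frac8\alpha\int_0^1N<\infty$. Choose $J$, depending only on $\alpha$ and $G$, with $\sum_{j\ge J}\beta_j\le\frac12$. By \eqref{loop}, $(1-\beta_j)(R(x_j)+\eps)\le R(x_{j+1})+\eps$. Since $\prod_{j\ge J}(1-\beta_j)\ge\frac12$, iteration yields
\[
R(x_J)+\eps\le2\big(C(0)+\eps\big).
\]
Apply \eqref{D2} with $\sigma=0$ and $\sigma'=\sigma_{x_J}$ to get $D(x_J)\le2B(g(x_J))(C(0)+\eps)$. For $y\ge x_J$ we have $D(y)\le D(x_J)$, and for $y<x_J$ we use \eqref{loop}. In both cases,
\[
D(y)\le A_0N(y)\big(C(0)+\eps\big),\qquad A_0=2B(g(x_J))+4/\alpha .
\]
Finally, $D(y)$ is a supergradient at $y$ of the concave Lipschitz function $C$. So $C(x)-C(0)=\int_0^xD(y)\,dy$, which proves the lemma.
\end{proof}

\subsection{The Coase Conjecture}

\begin{proof}[Proof of Theorem \ref{thm:coase}]
Let $h$ be a period-$t$ history satisfying the hypothesis of Lemma \ref{lem:main}, with $a_t=\lv$. Then $C(h,\lv)\le\lv-P_t=\eps$, and the lemma gives
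\begin{equation}\label{flat}
C(h,1)\le\Big(1+2A_0\int_0^1N\Big)\eps .
\end{equation}
Apply this at $h=\emptyset$ and use \eqref{enough}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:price}]\

\step{1}{The tail condition holds at every history} Under monotone learning, the buyer's value function $U_t$ depends only on the prices so far and on $x=X_t$. By the martingale property,
\[
x-U_t=\min\{p_t,\hat p_t(x)\},\qquad \hat p_t(x)=\eps x+\delta\,\E[X_{t+1}-U_{t+1}\mid p_1,\dots,p_t,\,X_t=x].
\]
If her problem is truncated at a finite date, backward induction and monotone transitions show that $x-U_t$ is nondecreasing in $x$. Discounting carries this to the infinite horizon. So $\hat p_t$ is strictly increasing, and she rejects below a cutoff and accepts above it.

A rejection with positive probability therefore lowers the seller's belief about $X_t$ in first-order dominance. By skepticism, so does any other rejection. Monotone transitions preserve this order. By induction, his belief about $X_t$ at every period-$t$ history is dominated by the unconditional law of $X_t$, and so inherits its tail bound.

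In case (b) we have $a_{t_0}=\lv$, so \eqref{flat} holds at every period-$t_0$ history. The result follows from \eqref{wait} and \eqref{enough}, with $\gamma=1$. From now on assume (a).

\step{2}{A recursion along the floor} For $t\ge t_0$, let $c_t\in[0,1]$ be the supremum of $C(h,a_t)$ over period-$t$ histories. Let $\psi(x)=x\log(e/x)$ and $\psi(0)=0$, so that $\psi\le1$ on $[0,1]$. For $G(x)=\kappa x^\zeta$, the integral $\int_0^xN$ is at most a constant times $\psi(x)$. So Lemma \ref{lem:main} gives a constant $A\ge1$, depending only on $(\lv,\kappa,\zeta)$, such that
\begin{equation}\label{mod}
C(h,a_t+x)\le c_t+A(c_t+\eps)\psi(x)
\end{equation}
at every period-$t$ history. Put $y_t=\delta^{t-1}c_t+\eps\in[\eps,2]$, $y_\infty=\eps$ and $a_\infty=\lim_ta_t$. Combining \eqref{wait} at $\xi=a_t$ with \eqref{mod} in period $s$ gives, for $t_0\le t<s\le\infty$,
\begin{equation}\label{rec}
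y_t\le(\delta^{t-1}-\delta^{s-1})(a_t-a_{s-1}+\eps)+\big(1+A\psi(a_t-a_s)\big)y_s .
\end{equation}

\step{3}{One block} Call $[t,t')$ a \emph{block} if $t_0\le t<t'\le\infty$ and $a_t-a_k\le1/(2A)$ for all $k\in[t,t')$. We claim that then
\begin{equation}\label{block}
y_t\le5(1+A)\sqrt{y_{t'}} .
\end{equation}
Let $\theta=y_{t'}\ge\eps$. The claim is immediate if $\theta\ge1$. Otherwise set $s_0=t$, and let $s_{i+1}$ be the earlier of $t'$ and the first $k$ with $a_k<a_{s_i}-\theta$. This sequence reaches $t'$ in finitely many steps. Apply \eqref{rec} to each step.

The additive terms sum to at most $\theta+\eps\le2\theta$. The factor in the last step is at most $1+A$. In each other step the drop $a_{s_i}-a_{s_{i+1}}$ exceeds $\theta$, and these drops sum to at most $1/(2A)$. Their factors therefore multiply to at most $\exp\big(\frac12\log(e/\theta)\big)=\sqrt{e/\theta}$. Hence $y_t\le(1+A)\sqrt{e/\theta}\cdot3\theta$, which implies \eqref{block}.

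\step{4}{All blocks} Partition $[t_0,\infty)$ into successive blocks of maximal length. From the start of one block to the start of the next, $a_t$ falls by more than $1/(2A)$. So there are at most $L=\lceil2A\rceil+1$ blocks. Iterating \eqref{block} backward from $y_\infty=\eps$ gives $y_{t_0}\le25(1+A)^2\eps^\gamma$ with $\gamma=2^{-L}$. By \eqref{wait} and \eqref{mod},
\[
C(\emptyset,1)\le1-\delta^{t_0-1}+(1+A)y_{t_0},
\]
and \eqref{enough} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
Learning is monotone in (i) and (ii). Signals are conditionally independent, and the next posterior increases in the current posterior and in the signal's likelihood ratio. The law of that ratio shifts upward with the current posterior. Degenerate posteriors are absorbing.

(i) Here $a_t$ is the posterior mean after no news, which has probability at least $1-\phi$. Apply Theorem \ref{thm:price}(a) with $t_0=1$, $\kappa=1-\phi$ and $\zeta=0$. The sum $P^*$ converges to the stated expression.

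For the other parts, fix $s>\Delta$ and let $t_0=\lceil s/\Delta\rceil$. Then $t_0\Delta\in[s,2s]$ and $1-\delta^{t_0-1}\le rs$.

(ii) Under bad news, $X_{t_0}=\lv$ with probability bounded away from zero. Under Brownian signals, the posterior log-odds given $v=\lv$ are normal, with bounded mean and with variance bounded away from zero. So $\Prob(X_{t_0}\le\lv+x)\ge c\exp(-(\log x)^2/c)$ for some $c>0$ independent of $\Delta$. In both cases Theorem \ref{thm:price}(b) applies, and $0\le P^*-\lv\le rs$. Let $\Delta\to0$ and then $s\to0$.

(iii) Fix $\bar x>0$, and let $\rho>0$ be the probability that the exponential time is at most $s$. Consider a period-$t_0$ history $h$ whose prices all exceed $\lv+\bar x$. Given these prices, let $n_0$ be the probability that a buyer who stays uninformed rejects them all. Let $n_1$ be the probability that the buyer learns $v$ by period $t_0$ without having purchased earlier. This event is independent of $v$. We have $n_1\ge\rho n_0$, and $n_1>0$ because she may learn $v$ in period $1$.

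The buyer rejects all prices in $h$ with probability at most $n_0+n_1$, and an informed buyer with $v\le\lv+\bar x$ accepts none of them. So Lemma \ref{lem:main} applies at $h$ with $G(x)=\frac\rho2F(\lv+\min\{x,\bar x\})$. By \eqref{flat}, $C(h,1)\le K\eps$ with $K$ independent of $\Delta$.

Let the fictitious buyer with value $1$ accept any price at most $\lv+\bar x$ before $t_0$, and otherwise behave optimally from $t_0$. This gives $C(\emptyset,1)\le rs+\bar x+(K+1)\eps$. Let $\Delta\to0$ and then $s,\bar x\to0$, and use \eqref{enough}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
For large $n$, end the game after period $n$. Require the seller to put probability at least $1/n$ on each price, and the buyer to reject with probability at least $1/n$. With $v$ replaced by its posterior mean and impossible signals discarded, this is a perturbed finite game with perfect recall, so it has an equilibrium. Every history is reached. Hence each player optimizes everywhere, subject to these bounds, under Bayesian beliefs.

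There are countably many histories, so strategies and beliefs converge at all of them along a subsequence. By discounting, continuation payoffs also converge. The limit obeys Bayes' rule where it applies and admits no profitable one-period deviation, so it is an equilibrium, as in Fudenberg and Levine (1983).

Under monotone learning, Step 1 of the proof of Theorem \ref{thm:price} applies to each perturbed game, with $\min\{p_t,\hat p_t\}$ replaced by $(1-\frac1n)\min\{p_t,\hat p_t\}+\frac1n\hat p_t$. So every rejection lowers beliefs, and this property survives in the limit.
\end{proof}

\subsection{Characterization of All Equilibrium Payoffs}

\begin{proof}[Proof of Theorem \ref{thm:triangle}]
Write $v=F^{-1}(\omega)$ with $\omega$ uniform on $[0,1]$. Signals may depend on $\omega$, which at atoms of $F$ amounts to randomization. The function $m$ is continuous and nondecreasing, with $m(0+)=\lv$. Conditional on any event of probability $q$, the mean of $v$ is at least $m(q)$.

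\step{1}{Properties of $w$} From \eqref{w}, $w$ is nondecreasing and $w\le m$. Taking $q_t=\lambda^tq$ with $\lambda\to0$ shows that $w\ge\lv$. We claim that for $0<s<z$,
\begin{equation}\label{lip}
w(z)-w(s)\le\eps\,m(z)\,(z-s)/s .
\end{equation}
Take a sequence starting at $q_0=z$ and replace each $q_t$ by $\min\{q_t,s\}$. Consider the term $m(q_t)(1-q_t/q_{t-1})$. If $q_t\ge s$, it falls by at most $m(z)(q_{t-1}-q_t)/s$. If $q_t<s\le q_{t-1}$, it falls by $m(q_t)q_t(1/s-1/q_{t-1})\le m(z)(q_{t-1}-s)/s$. Otherwise it is unchanged. These bounds telescope to give \eqref{lip}.

It follows that $w$ is continuous. Also $w(1)\le m(s)+\eps/s$ for every $s$, so $w(1)\to\lv$ as $\delta\to1$. Define
\[
b(z)=\eps m(z)+\delta w(z),\qquad H(q,z)=\Big(1-\frac zq\Big)b(z)+\delta\,\frac zq\,w(z).
\]
The function $b$ is continuous and nondecreasing, with $b(0+)=\lv$. Separating the first term of \eqref{w} gives $w(q)=\sup_{0<z\le q}H(q,z)$. By \eqref{lip},
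\begin{equation}\label{slope}
\delta\big(zw(z)-sw(s)\big)\le b(z)(z-s)\qquad\text{for }0\le s\le z,
\end{equation}
where $sw(s)$ is read as $0$ at $s=0$.

\step{2}{Necessity} The conditions $u\ge0$ and $\pi+u\le\mu$ are immediate. Fix a learning process and an equilibrium. Let $q(h)$ be the probability that the buyer rejects all the prices in $h$ when they are posted. Let $\Gamma$ be the supremum of $\big(w(q(h))-V(h)\big)^+$ over histories with $q(h)>0$.

Take such a history, write $q=q(h)$, and fix $z\in(0,q]$. We show that $V(h)\ge H(q,z)-\delta\Gamma$. This is clear if $b(z)\le\delta\Gamma$, because $H(q,z)\le b(z)$ and $V\ge0$. Otherwise, let the seller post $p=b(z)-\delta\Gamma-\theta$ for small $\theta>0$, and let $s=q(h,p)$. If $s>0$, then \eqref{account} gives $p\ge b(s)-\delta\Gamma$, so $b(s)<b(z)$. Thus $s<z$ in all cases. By \eqref{slope},
\begin{align*}
qV(h)&\ge(q-s)p+\delta s\,w(s)-\delta s\Gamma\\
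&\ge(q-s)b(z)+\delta s\,w(s)-q(\delta\Gamma+\theta)\ \ge\ q\big(H(q,z)-\delta\Gamma-\theta\big).
\end{align*}
Let $\theta\to0$ and take the supremum over $z$ to get $V(h)\ge w(q)-\delta\Gamma$. Hence $\Gamma\le\delta\Gamma$, so $\Gamma=0$ and $\pi\ge w(1)$.

\step{3}{The worst equilibrium} Define a state $q\in(0,1]$, initially $1$, as a function of past prices. Suppose $p$ is posted in state $q$.
\begin{itemize}
\item If $p\le w(q)$, no information arrives and the next state is $z=q$.
\item If $p>w(q)$, the next state is $z=\max\{z'\in(0,q]:b(z')\le p\}$, and the buyer learns whether $\omega\le z$. The maximum exists because $p>\lv$.
\end{itemize}
In state $q$ the seller posts $w(q)$. He believes that all past signals were low, so that $\omega$ is uniform on $[0,q]$.

After rejecting, the buyer expects the price $w(z)$ forever and no further information. With posterior mean $X$, it is therefore optimal to accept if $X-p\ge\delta(X-w(z))^+$ and to reject otherwise. She follows this rule at all histories, except that she rejects when indifferent if she has just been told that $\omega\le z$.

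Under the seller's belief, a price $p\le w(q)$ is accepted and yields $p$. Now let $p>w(q)$. A buyer told that $\omega\le z$ has mean $m(z)\ge w(z)$, and rejects since $p\ge b(z)$. If $z=q$, the seller earns $\delta w(q)$. If $z<q$, then $p=b(z)$, the other buyers accept, and he earns $H(q,z)\le w(q)$. So beliefs obey Bayes' rule and no one-period deviation is profitable. This is an equilibrium from every state $q$, with immediate trade at $w(q)$.

\step{4}{Filling the triangle} Write $w=w(1)$. Fix $u\in[0,\mu-w]$ and let $p=\mu-u$. We change what follows the first price $p$, and treat every other first price as in Step 3. The seller is then willing to open with $p$ if it yields at least $w$. In each construction below, accepting $p$ is optimal after every signal, so the buyer's payoff is $u$.

For $\pi=p$, give no information, let the buyer accept, and continue from state $1$. It remains to attain each $\pi\in[w,p)$.

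\emph{Case 1: $w<p\le b(1)$.} Choose $z$ with $b(z)=p$. If $\omega\le z$, send the signal ``wait'' with probability $\lambda\in(0,1]$. Otherwise send ``buy.'' Continue from state $z$. After ``wait'' the buyer is indifferent and rejects. After ``buy'' her mean is at least $m(z)$ and she accepts. Profit is $(1-\lambda)p+\lambda H(1,z)$, which covers $[w,p)$ because $H(1,z)\le w$. This settles all $u\ge\delta(\mu-w)$.

\emph{Case 2: $0<u<\delta(\mu-w)$.} By induction on the least $n$ with $u/\delta^n\ge\delta(\mu-w)$, we may assume that $(w,u/\delta)$ is attainable. Give no information, and continue with a process and an equilibrium attaining that pair. The buyer is indifferent and rejects with probability $\lambda\in(0,1]$. Profit is $(1-\lambda)p+\lambda\delta w$, which covers $[w,p)$.

\emph{Case 3: $u=0$.} As in LLM's Proposition 3, the seller always posts $\mu$, no information arrives, and the buyer accepts with probability $\lambda$ in each period. The first price other than $\mu$ is treated as in state $1$ of Step 3. Profit at every date is $\lambda\mu/(1-\delta+\delta\lambda)$, which takes every value in $[0,\mu]$.
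\end{proof}

\end{document}
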